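\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nil}{{\rm Nil}_3}
\newcommand{\nil}{\mathfrak{nil}_3}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Minimal surfaces with vertical points]{Minimal surfaces with vertical points in the three-dimensional Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Minimal surfaces in the Heisenberg group are characterized by their normal Gauss maps, for every left invariant semi-Riemannian metric and with no restriction on vertical points. If the center is not null, a spacelike or timelike surface is minimal if and only if its normal Gauss map is harmonic. If the center is null, the equivalence fails for exactly one quartic surface. For timelike surfaces and a spacelike center, a generalized Weierstrass type representation valid across vertical points is given, and it produces all properly immersed minimal surfaces.
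\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Ruh and Vilms \cite{RV}, a surface in Euclidean space has constant mean curvature exactly when its Gauss map is harmonic. In the Riemannian Heisenberg group $\Nil$, the left translated normal of a nowhere vertical minimal surface is a harmonic map into the hyperbolic plane \cite{Fi,I,Da}. Here a point is \textit{vertical} if the center is tangent to the surface there. This fact underlies the solution of the Bernstein problem \cite{FM} and the loop group method of \cite{DIK}.

The left invariant Lorentzian metrics on $\Nil$ fall into three classes, with spacelike, timelike or null center \cite{Ra}. Spacelike surfaces for the second class were treated in \cite{Lee,BK}. For the metric
\begin{equation}\label{eq:metric}
ds_-^2=-dx_1^2+dx_2^2+\Big(dx_3+\frac12(x_2dx_1-x_1dx_2)\Big)^2
\end{equation}
of the first class, Kiyohara and Kobayashi \cite[Theorem 3.2]{KK} characterized timelike minimal surfaces by a family of flat connections and by harmonicity of the normal Gauss map into the de Sitter two-sphere. They assume that the Dirac potential is invertible, which for a minimal surface means that there are no vertical points. At such points their frame and connections are undefined. Akamine and Kiyohara \cite{AK} keep this assumption in their study of singularities. They remark that vertical points can be admitted by requiring an auxiliary $1$-form to extend across them.

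In this paper we remove the assumption and treat all left invariant metrics and both causal types together. The tension field of the normal Gauss map has at most a simple pole at vertical points, and clearing it gives a harmonic map equation on the whole surface. The first main result, Theorem \ref{thm:main}, states that, when the center is not null, minimality is equivalent to this equation. It is also equivalent to flatness of a single member of a family of connections which is smooth at vertical points.

The difficult implication is that a harmonic Gauss map forces minimality. For nowhere vertical surfaces it is stated in \cite{DIK,BK,KK}, but the argument of \cite{KK} uses an identification which holds only for minimal surfaces, see Remark \ref{rm:KK}. We prove it by solving an overdetermined system. The implication is delicate, since it is false when the center is null. The second main result, Theorem \ref{thm:flat}, shows that there is then exactly one exception, an explicit quartic. For the different question of harmonicity with respect to the round metric, see \cite{Pe}.

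In Section \ref{sc:W} we return to the metric \eqref{eq:metric} and extend the Sym formula and the generalized Weierstrass type representation of \cite{KK} across vertical points. The surface leaves the big cell only by going to infinity (Theorem \ref{thm:W}), and every properly immersed timelike minimal surface comes from two functions of one variable (Theorem \ref{thm:global}). As in \cite{KK}, the representation also produces surfaces with singular points, and we do not decide which data avoid them. Examples are given in Section \ref{sc:ex}, and the overdetermined system is solved in Appendix \ref{sc:app}.

Several of our tools are known. The description of the bracket is Milnor's \cite{Mi}, and Lemma \ref{lem:str} is a version of the $H$-potential equations, see \cite{MP} and \cite{AK}. The connections are those of the principal chiral model \cite{ZM,Uh}. The splitting method is that of \cite{DIT}, and potentials adapted to Cauchy data are due to Brander and Svensson \cite{BS1}. Under the duality of \cite{KK}, vertical points correspond to singular points of timelike constant mean curvature surfaces in Minkowski space, which were studied in \cite{BS2}.

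\section{Surfaces in $\Nil$}
\subsection{$\Nil$ with left invariant metrics}\label{sbsc:metrics}
Let $\ip{\cdot}{\cdot}$ be a non-degenerate inner product on $\nil$, extended complex bilinearly to $\nil^{\C}$. Choose a basis of $\nil^{\C}$ in which $\ip XX=X_1X_2+X_3^2$, and set
\[
X\times Y=\big(X_3Y_1-X_1Y_3,\ X_2Y_3-X_3Y_2,\ \tfrac12(X_1Y_2-X_2Y_1)\big).
\]
Then $\ip{X\times Y}W=\frac12\det(X,Y,W)$. We call a basis \textit{admissible} if it differs from this one by an element of ${\rm SO}_3\C$. The bracket takes values in the center and vanishes on it, so there is a central vector $Z\in\nil^{\C}\setminus\{0\}$ with
\[
[X,Y]=L(X\times Y),\qquad LX=2\ip XZZ .
\]
The Koszul formula gives $2\nabla_XY=L(X\times Y)+X\times LY+Y\times LX$. Since $L$ is self-adjoint, $L(X\times Y)+LX\times Y+X\times LY=(\tr L)X\times Y$. Hence
\begin{equation}\label{eq:LC}
\nabla_XY=-AX\times Y,\qquad AX=2\ip XZZ-\ip ZZX .
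\end{equation}

If $\tau=\ip ZZ\neq0$, then $A=\tau\Theta$, where $\Theta$ is the rotation by $\pi$ about the center. There is an admissible basis with $Z=(0,0,\sqrt\tau)$. Moreover, $Z^\perp$ defines a contact distribution, so no open piece of a surface is orthogonal to $Z$.

If the center is null, we may change the sign of the metric and the orientation, and take a real basis with $Z=(1,0,0)$. The dual left invariant coframe is $(dy_1+y_3dy_2,\,dy_2,\,dy_3)$ for suitable global coordinates, and the metric is the flat one
\begin{equation}\label{eq:flatmetric}
ds_0^2=dy_2(dy_1+y_3dy_2)+dy_3^2 .
\end{equation}

\subsection{Structure equations}
Let $f:M\to\Nil$ be a smooth immersion of a surface with non-degenerate induced metric. We use null coordinates $(s,t)$. They are real if this metric is indefinite. If it is definite, then $(s,t)=(z,\bar z)$ for a conformal coordinate $z$. Put
\[
X=f^{-1}f_s,\qquad Y=f^{-1}f_t,\qquad N=\frac{X\times Y}{\ip XY},\qquad \nu=\ip NZ .
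\]
Then $\ip NN=1$, and the vertical points are the zeros of $\nu$. We write the left translated mean curvature vector as $HN$. Thus $N$ and $H$ are the usual \textit{normal Gauss map} and mean curvature, up to a constant factor in $\{\pm1,\pm i\}$. We call $f$ \textit{minimal} if $H=0$. By \eqref{eq:LC}, the equations $\nabla_tf_s=\nabla_sf_t=\ip XYHN$ read
\begin{equation}\label{eq:str}
X_t=(AY-HY)\times X,\qquad Y_s=(AX+HX)\times Y .
\end{equation}

The null lines of $\nil^{\C}$ are spanned by $n(p)=(p^2,-1,p)$ for $p\in\C$, and by $(1,0,0)$ for $p=\infty$. Near any point we can choose an admissible basis such that
\[
X=a\,n(p),\qquad Y=b\,n(q),\qquad ab\neq0,\qquad \delta:=p-q\neq0 .
\]
Then $\ip{n(p)}{n(q)}=-\delta^2/2$ and
\begin{equation}\label{eq:N}
N=\frac{(2pq,-2,p+q)}{\delta},\qquad \nu=\frac\zeta\delta,\qquad \zeta:=\ip Z{(2pq,-2,p+q)} .
\end{equation}
Subscripts $p$ and $q$ denote partial derivatives of $\zeta$ and $\nu$ as functions of $(p,q)$.

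\begin{Lemma}\label{lem:str}
The equations \eqref{eq:str} are equivalent to
\begin{equation}\label{eq:str2}
\begin{aligned}
p_t&=\tfrac12b(\zeta^2+H\delta^2),&\qquad a_t&=-ab(\zeta\zeta_p+H\delta),\\
q_s&=\tfrac12a(\zeta^2-H\delta^2),& b_s&=-ab(\zeta\zeta_q+H\delta).
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
Every vector $V$ satisfies $V\times n(p)=\ip V{n(p)}n'(p)-\ip V{n'(p)}n(p)$. So the first equation of \eqref{eq:str} says that $p_t=\ip V{n(p)}$ and $a_t=-a\ip V{n'(p)}$, where $V=b(A-H)n(q)$. Expanding $Z$ in the basis $n(p),n(q),N$ gives
\[
\ip ZZ=\frac{2\ip Z{n(p)}\ip Z{n(q)}}{\ip{n(p)}{n(q)}}+\nu^2,
\]
and therefore $\ip{An(q)}{n(p)}=\zeta^2/2$. This identity and its derivative in $p$ give the first line of \eqref{eq:str2}. The second line is obtained in the same way.
\end{proof}

\subsection{The normal Gauss map}
Off the curve $\nu=0$, we equip the quadric $\ip NN=1$ with the metric
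\[
\gamma=\frac{\ip{dN}{dN}}{\nu^2}=\frac{4\,dp\,dq}{\zeta^2}.
\]
In the Riemannian case this is, up to a constant, the hyperbolic metric of the hemisphere. For \eqref{eq:metric}, let $e_1,e_2,e_3$ be the standard orthonormal basis of $\nil$ and write $N=\sum\nu_ke_k$. The two stereographic projections of \cite{KK} compose to the map $N\mapsto-(\nu_1,\nu_2,1)/\nu_3$, which pulls the de Sitter metric back to $-\ip{dN}{dN}/\nu_3^2$. Thus $\gamma$ is a constant multiple of the metric used there.

Let $\mathcal T$ be the tension field of $N$ with respect to $\gamma$. The formula for a conformal change of the target metric gives
\begin{equation}\label{eq:tension}
\nu\,\mathcal T=\nu(\Delta N)^\top-2\,dN(\operatorname{grad}\nu)+\big(\tr\ip{dN}{dN}\big)Z^\top,
\end{equation}
where $\top$ is the projection onto $N^\perp$. The right-hand side is smooth on all of $M$.

\begin{Definition}
The normal Gauss map is \textit{harmonic} if the right-hand side of \eqref{eq:tension} vanishes on $M$.
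\end{Definition}

This is ordinary harmonicity at non-vertical points. The only non-zero Christoffel symbols of $\gamma$ are $-2\zeta_p/\zeta$ and $-2\zeta_q/\zeta$, so the condition reads
\begin{equation}\label{eq:harm}
\zeta p_{st}=2\zeta_p\,p_sp_t,\qquad \zeta q_{st}=2\zeta_q\,q_sq_t .
\end{equation}

\section{Characterization of minimal surfaces}
\subsection{Surfaces with harmonic normal Gauss map}
In this subsection the metric is arbitrary.

\begin{Lemma}\label{lem:easy}
The normal Gauss map of a minimal surface is harmonic. Conversely, if the normal Gauss map is harmonic, then $H=0$ on the interior of the set of vertical points.
\end{Lemma}
\begin{proof}
If $H=0$, then \eqref{eq:str2} gives
\[
p_{st}=\tfrac12b_s\zeta^2+b\zeta(\zeta_pp_s+\zeta_qq_s)=b\zeta\zeta_pp_s .
\]
Multiplication by $\zeta$ yields the first equation of \eqref{eq:harm}, and the second is similar.

Suppose that \eqref{eq:harm} holds, and that $\zeta=0$ and $H\ne0$ on an open set. There $p_tq_s\neq0$ by \eqref{eq:str2}, and so $\zeta_pp_s=\zeta_qq_t=0$ by \eqref{eq:harm}. Differentiating $\zeta=0$ we get $\zeta_qq_s=\zeta_pp_t=0$. Hence $\zeta=\zeta_p=\zeta_q=0$, that is, $Z$ is orthogonal to $(2pq,-2,p+q)$, $(2q,0,1)$ and $(2p,0,1)$. These vectors form a basis, a contradiction.
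\end{proof}

At non-vertical points we put $h=H/\nu^2$, so that
\begin{equation}\label{eq:pq}
p_t=\tfrac12b\zeta^2(1+h),\qquad q_s=\tfrac12a\zeta^2(1-h).
\end{equation}

\begin{Lemma}
Where $\nu\ne0$, the normal Gauss map is harmonic if and only if
\begin{equation}\label{eq:h}
h_s=a\zeta^2h(1+h)\frac{\nu_q}\nu,\qquad h_t=b\zeta^2h(1-h)\frac{\nu_p}\nu .
\end{equation}
\end{Lemma}
\begin{proof}
The first equation of \eqref{eq:harm} is equivalent to $(p_t/\zeta^2)_s=-2\zeta_qp_tq_s/\zeta^3$. By \eqref{eq:pq} this is
\[
b_s(1+h)+bh_s=-ab\zeta\zeta_q(1-h^2).
\]
Inserting $b_s=-ab(\zeta\zeta_q+h\zeta^2/\delta)$ and using $\nu_q/\nu=\zeta_q/\zeta+1/\delta$, we obtain the first equation of \eqref{eq:h}. The second follows likewise from $a_t(1-h)-ah_t=-ab\zeta\zeta_p(1-h^2)$.
\end{proof}

\begin{Proposition}\label{prop:key}
Assume that the normal Gauss map is harmonic and that $H\nu$ has no zeros on a non-empty open set $U$. Then the center is null, and in the basis of Section \ref{sbsc:metrics} with $Z=(1,0,0)$ we have
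\begin{equation}\label{eq:three}
p_s=3q_s,\qquad q_t=3p_t\qquad\text{on }U.
\end{equation}
\end{Proposition}
\begin{proof}
It suffices to prove \eqref{eq:three} on a dense subset, so we may shrink $U$ freely. If the center is null, then $p$ and $q$ are finite because $\nu\neq0$, and
\[
\zeta=-1,\qquad \nu_q/\nu=-\nu_p/\nu=1/\delta .
\]
Otherwise take $Z=(0,0,\sqrt\tau)$. The equality $\{p,q\}=\{0,\infty\}$ means that the surface is orthogonal to $Z$, so it holds on no open set. The admissible change of components to $(X_2,X_1,-X_3)$ replaces $(p,q)$ by $(1/p,1/q)$. We may therefore assume that $p$ and $q$ are finite, and then
\[
\zeta=\pm\sqrt\tau\,(p+q),\qquad \frac{\nu_q}\nu=\frac{2p}{p^2-q^2},\qquad\frac{\nu_p}\nu=-\frac{2q}{p^2-q^2}.
\]

Suppose that $h=-1$ on an open set. Then $\nu_p=0$ by \eqref{eq:h}. This is impossible for a null center. In the other case it gives $q=0$, hence $q_s=0$ and $h=1$, which is absurd. In the same way $h=1$ holds on no open set. Thus we may assume $h\neq0,\pm1$. Then $p_tq_s\ne0$, and we may also assume $pq\neq0$. Define
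\[
K=\Big(\frac{1+h}{1-h}\Big)^2,\qquad k_1=2q_s\frac{\nu_q}\nu,\qquad k_2=-2p_t\frac{\nu_p}\nu,
\]
and $D_1=k_1^{-1}\partial_s$, $D_2=k_2^{-1}\partial_t$. We have $K\ne0,1$ and $K-1=4h/(1-h)^2$, and \eqref{eq:h} becomes
\begin{equation}\label{eq:K}
D_1K=K(K-1),\qquad D_2K=-(K-1).
\end{equation}
Next put
\[
(\sigma,x,y)=
\begin{cases}
\Big(\dfrac{(p-q)^2}{4pq},\ \dfrac{p\,q_t}{q\,p_t},\ \dfrac{q\,p_s}{p\,q_s}\Big)&\text{if the center is not null,}\\[3mm]
\Big(0,\ \dfrac{q_t}{p_t},\ \dfrac{p_s}{q_s}\Big)&\text{if the center is null.}
\end{cases}
\]
Since $\zeta\ne0$, we have $\sigma\neq-1$. We claim that in both cases
\begin{equation}\label{eq:S}
\begin{gathered}
D_1\sigma=\sigma(1+\sigma)(y-1),\qquad D_2\sigma=\sigma(1+\sigma)(1-x),\\
D_1x=-\sigma x(1+y),\qquad D_2y=\sigma y(1+x),\\
[D_1,D_2]=\Big(\frac{x-1}2-\sigma\Big)D_1+\Big(\frac{y-1}2-\sigma\Big)D_2 .
\end{gathered}
\end{equation}
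Note that $[D_1,D_2]=(D_2\log k_1)D_1-(D_1\log k_2)D_2$.

For a null center, $p_{st}=q_{st}=0$, $k_1=2q_s/\delta$ and $k_2=2p_t/\delta$, and the claim is immediate. Otherwise set $u=\log p$, $v=\log q$ and $\omega=(p^2-q^2)/(4pq)$. Then
\begin{gather*}
k_1=v_s/\omega,\qquad k_2=u_t/\omega,\qquad x=v_t/u_t,\qquad y=u_s/v_s,\\
\omega^2=\sigma(1+\sigma),\qquad d\sigma=\omega\,d(u-v),\qquad d\omega=(\sigma+\tfrac12)\,d(u-v).
\end{gather*}
The equations \eqref{eq:harm} become $\omega u_{st}=\sigma u_su_t$ and $\omega v_{st}=-\sigma v_sv_t$. Moreover, $D_1(u-v)=\omega(y-1)$ and $D_2(u-v)=\omega(1-x)$. The first two lines of \eqref{eq:S} follow. The third follows from
\[
D_2\log k_1=-\sigma x-(\sigma+\tfrac12)(1-x),\qquad D_1\log k_2=\sigma y-(\sigma+\tfrac12)(y-1).
\]

By Lemma \ref{lem:app}, the equations \eqref{eq:K} and \eqref{eq:S} force $\sigma=0$ and $x=y=3$. As $p\neq q$, the center is null, and \eqref{eq:three} holds.
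\end{proof}

\subsection{Metrics with non-null center}
We identify $(\nil^{\C},\times)$ with the Lie algebra $\mathfrak{sl}_2\C$ by
\begin{equation}\label{eq:sl2}
X\longleftrightarrow\frac12\begin{pmatrix}X_3&X_1\\X_2&-X_3\end{pmatrix}.
\end{equation}
For $\lambda\in\C^\times$, define on each null coordinate neighborhood
\begin{equation}\label{eq:alpha}
\alpha^\lambda=\tau(\lambda^{-1}-1)X\,ds+\tau(\lambda-1)\Theta Y\,dt .
\end{equation}
This form is smooth at every point, whether vertical or not.

\begin{Theorem}\label{thm:main}
Let $\Nil$ carry a left invariant semi-Riemannian metric with non-null center, and let $f:M\to\Nil$ be an immersion with non-degenerate induced metric. The following are equivalent:
\begin{enumerate}
\item $f$ is minimal.
\item The normal Gauss map of $f$ is harmonic.
\item $d+\alpha^\lambda$ is flat for every $\lambda\in\C^\times$.
\item $d+\alpha^\lambda$ is flat for one $\lambda\neq1$.
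\end{enumerate}
\end{Theorem}
\begin{proof}
Lemma \ref{lem:easy} gives $(1)\Rightarrow(2)$. Under (2), Proposition \ref{prop:key} shows that $H=0$ where $\nu\neq0$, and Lemma \ref{lem:easy} shows that $H=0$ on the interior of $\{\nu=0\}$. The union of these sets is dense, so (1) holds.

Since $\Theta$ is an involution preserving $\times$, the equations \eqref{eq:str} read
\[
X_t=-\tau X\times\Theta Y+HX\times Y,\qquad \Theta Y_s=\tau X\times\Theta Y+H\Theta(X\times Y).
\]
The terms $X\times\Theta Y$ cancel in the curvature, and we find
\[
d\alpha^\lambda+\tfrac12[\alpha^\lambda\wedge\alpha^\lambda]=\tau(\lambda-1)H\,(\Theta+\lambda^{-1})(X\times Y)\,ds\wedge dt .
\]
Thus $(1)\Rightarrow(3)\Rightarrow(4)$. For $\lambda\neq\pm1$ the operator $\Theta+\lambda^{-1}$ is invertible. For $\lambda=-1$ its kernel is the center, and $X\times Y$ is central on no open set. Hence $(4)\Rightarrow(1)$.
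\end{proof}

\begin{Remark}\label{rm:KK}
In \cite[Theorem 3.2]{KK}, harmonicity is converted into flatness by regarding the gauged Lax pair of the generating spinors as the Maurer--Cartan form of an ${\rm SU}'_{1,1}$-valued frame of the Gauss map. That Lax pair takes values in $\mathfrak{su}'_{1,1}$ only when $H=0$. So the identification is not available for a surface which is not yet known to be minimal. Proposition \ref{prop:key} replaces this step.
\end{Remark}

\subsection{The metric with null center}
For the metric \eqref{eq:flatmetric} the target metric $\gamma=4\,dp\,dq$ is flat. Consider the surface
\[
\mathcal Q=\big\{4(y_1y_2+y_3^2+y_2^2y_3)=y_2^4,\quad y_2\neq0,\quad 2y_3\neq y_2^2\big\}.
\]
It is parametrized by
\begin{equation}\label{eq:phi}
\Phi(R,h)=\big(R^3(\tfrac12+2h^2+h^4),\ -R,\ R^2(\tfrac12+h^2)\big),
\end{equation}
with $R\in\R^\times$ and $h\in\R^\times\cup i\R^\times$. Differentiation gives
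\begin{equation}\label{eq:dphi}
\Phi^{-1}d\Phi=n(p)\,\omega_1+n(q)\,\omega_2,
\end{equation}
where
\begin{equation}\label{eq:model}
\begin{aligned}
p&=R(1-h+h^2),&\qquad 2\omega_1&=(1-h)\,dR-2R\,dh,\\
q&=R(1+h+h^2),& 2\omega_2&=(1+h)\,dR+2R\,dh .
\end{aligned}
\end{equation}

\begin{Theorem}\label{thm:flat}
Let $M$ be connected and let $f:M\to(\Nil,ds_0^2)$ be an immersion with non-degenerate induced metric. The normal Gauss map of $f$ is harmonic if and only if one of the following holds:
\begin{enumerate}
\item $f$ is minimal.
\item After an isometric automorphism and a left translation, $f(M)\subset\mathcal Q$.
\end{enumerate}
In the second case $H$ vanishes nowhere.
\end{Theorem}
\begin{proof}
Both conditions imply harmonicity, by Lemma \ref{lem:easy} and Section \ref{sbsc:quartic}, where $H$ is also computed on $\mathcal Q$.

Let the normal Gauss map be harmonic and let $f$ be non-minimal. Passing to a covering, we may label the two null directions globally. By Lemma \ref{lem:easy} the set $\{H\nu\ne0\}$ is not empty. Let $U$ be one of its components. On $U$, the equations \eqref{eq:pq}, \eqref{eq:h} and \eqref{eq:three} give
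\begin{alignat*}{3}
\delta_s&=a(1-h),&\quad (p+q)_s&=2a(1-h),&\quad h_s&=ah(1+h)/\delta,\\
\delta_t&=-b(1+h),& (p+q)_t&=2b(1+h),& h_t&=-bh(1-h)/\delta .
\end{alignat*}
Put $R=-\delta/(2h)$ and $c=\frac12(p+q)-R(1+h^2)$. These equations yield
\[
dR=a\,ds+b\,dt,\qquad 2R\,dh=-(1+h)a\,ds+(1-h)b\,dt,\qquad dc=0 .
\]
For a timelike surface, $p$, $q$ and $h$ are real. For a spacelike one, $q=\bar p$, and $H$ and $h=H\delta^2$ are imaginary. In both cases $R$ and $c$ are real.

The linear map sending $n(p)$ to $n(p-c)$ for all $p$ is a unipotent isometry fixing $Z$, hence an automorphism. Applying it, we may assume $c=0$. Then $p$ and $q$ are given by \eqref{eq:model}, and $a\,ds=\omega_1$, $b\,dt=\omega_2$. By \eqref{eq:dphi}, after a left translation $f=\Phi(R,h)$ on $U$.

It remains to show that $U$ is closed. Near a point $m$ of its closure, $R=-y_2\circ f$ is bounded, and on $U$ we have
\[
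\frac{p+q}\delta=\frac{2R}\delta+\frac\delta{2R},\qquad 2R\delta H=-1 .
\]
The points $p(m)$ and $q(m)$ of $\C\cup\{\infty\}$ are distinct. If one of them were infinite, the left-hand side of the first identity would tend to $\pm1$ and the right-hand side to $\infty$. So both are finite, and $\nu(m)\ne0$. The second identity then gives $H(m)\neq0$. Hence $m\in U$, and $U=M$.
\end{proof}

\section{Sym formula and generalized Weierstrass type representation}\label{sc:W}
In this section the metric is \eqref{eq:metric} and the surfaces are timelike. We use the real basis dual to
\[
du,\qquad dv,\qquad dx_3+\tfrac14(v\,du-u\,dv),\qquad\text{where } u=x_2+x_1,\ v=x_2-x_1 .
\]
Then $Z=e_3/\sqrt2$ and $\tau=1/2$. Under \eqref{eq:sl2}, $\nil$ corresponds to $\mathfrak{sl}_2\R$, null vectors are nilpotent matrices, and $\Theta=\Ad\sigma_3$ with $\sigma_3=\operatorname{diag}(1,-1)$.

Let $|\cdot|$ be the Euclidean norm for which $e_1,e_2,e_3$ are orthonormal. It defines a complete left invariant Riemannian metric. We have $|X\times Y|\le|X||Y|$, and $|X|=\sqrt2\,|dx_1(X)|$ for null $X$.

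\begin{Definition}
A smooth map $f$ from an open subset of $\R^2$ to $\Nil$ is a \textit{generalized timelike minimal surface} if $X=f^{-1}f_s$ and $Y=f^{-1}f_t$ are null, vanish nowhere, and satisfy \eqref{eq:str} with $H=0$.
\end{Definition}

Such a map is a timelike minimal immersion wherever $X$ and $Y$ are independent.

\subsection{The Sym formula}
Let $\Lambda$ be the group of smooth loops $g:S^1\to{\rm SL}_2\C$ with real Fourier coefficients and $g(1)=\id$. Let $\Lambda^+$ and $\Lambda^-$ be the closed subgroups of loops which extend holomorphically to $|\lambda|<1$ and to $1<|\lambda|\le\infty$, respectively. By Theorem \ref{thm:main}, or rather the curvature formula in its proof, a generalized timelike minimal surface on a simply connected domain has an \textit{extended frame}. This is a $\Lambda$-valued map $F$ with $F^{-1}dF=\alpha^\lambda$. A dot denotes $\lambda\partial_\lambda$ at $\lambda=1$.

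\begin{Proposition}[Sym formula]\label{prop:Sym}
Let $F$ be a $\Lambda$-valued map such that $F^{-1}dF$ has the form \eqref{eq:alpha} for some $\nil$-valued functions $X$ and $Y$. Then the map $f$ given by
\begin{equation}\label{eq:Sym}
x_2+x_1=-4\dot F_{12},\qquad x_2-x_1=-4\dot F_{21},\qquad x_3=2\tr(\sigma_3\ddot F)
\end{equation}
satisfies $f^{-1}df=X\,ds+Y\,dt$.
\end{Proposition}
\begin{proof}
Differentiating $dF=F\alpha^\lambda$ at $\lambda=1$ gives
\[
d\dot F=\tfrac12(-X\,ds+\Theta Y\,dt),\qquad d\ddot F=2\dot F\,d\dot F+\tfrac12(X\,ds+\Theta Y\,dt).
\]
The first equation shows that $du=X_1ds+Y_1dt$ and $dv=X_2ds+Y_2dt$. Since
\[
\tr(\sigma_3\dot F\,d\dot F)=\dot F_{12}\,d\dot F_{21}-\dot F_{21}\,d\dot F_{12}=\tfrac1{16}(u\,dv-v\,du),
\]
the second gives $dx_3=\frac14(u\,dv-v\,du)+X_3ds+Y_3dt$.
\end{proof}

\subsection{From potentials to minimal surfaces}
We use the Birkhoff decomposition in the following form: the map
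\[
\Lambda^+\times\Lambda^-\to\Lambda,\qquad (V_+,V_-)\mapsto V_+V_-^{-1}
\]
is a diffeomorphism onto an open set, the \textit{big cell}. This is \cite[Theorem 8.1.2]{PS} with the factors normalized at $\lambda=1$. By uniqueness, they inherit real coefficients and determinant one.

Let $I$ and $J$ be open intervals containing $0$. A \textit{potential pair} consists of
\begin{align*}
\xi_-(s)&=\tfrac12(\lambda^{-1}-1)X^0(s)+(\lambda-1)B(s),&&s\in I,\\
\xi_+(t)&=\tfrac12(\lambda-1)\Theta Y^0(t)+(\lambda^{-1}-1)C(t),&&t\in J,
\end{align*}
with smooth $\mathfrak{sl}_2\R$-valued coefficients, where $X^0$ and $Y^0$ are null and vanish nowhere. It is \textit{normalized} if $B=C=0$. Solve $F_\pm'=F_\pm\xi_\pm$ with $F_\pm(0)=\id$. Let $\Omega\subset I\times J$ be the open set on which $F_-(s)^{-1}F_+(t)$ lies in the big cell, and define $F$ on $\Omega$ by
\begin{equation}\label{eq:split}
F_-^{-1}F_+=V_+V_-^{-1},\qquad F=F_-V_+=F_+V_- .
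\end{equation}

\begin{Theorem}[Generalized Weierstrass type representation]\label{thm:W}
\mbox{}
\begin{enumerate}
\item For every potential pair, \eqref{eq:Sym} and \eqref{eq:split} define a generalized timelike minimal surface $f:\Omega\to\Nil$.
\item Up to a left translation, every generalized timelike minimal surface on $I\times J$ arises from a normalized potential pair with $\Omega=I\times J$. Vertical points are allowed.
\item If a segment in $\Omega$ parallel to a coordinate axis ends at a point of $(I\times J)\setminus\Omega$, then $|x_1\circ f|\to\infty$ along it.
\end{enumerate}
\end{Theorem}
\begin{proof}
(1) We have
\[
F^{-1}F_s=V_+^{-1}\xi_-V_++V_+^{-1}\partial_sV_+=V_-^{-1}\partial_sV_- .
\]
Only the Fourier modes $-1$ and $0$ can occur, and the expression vanishes at $\lambda=1$. So it equals $\frac12(\lambda^{-1}-1)X$ with $X=\Ad(V_+|_{\lambda=0})^{-1}X^0$. Likewise $F^{-1}F_t=\frac12(\lambda-1)\Theta Y$ with $\Theta Y=\Ad(V_-|_{\lambda=\infty})^{-1}\Theta Y^0$. Thus $X$ and $Y$ are null and vanish nowhere. The coefficients of $\lambda^{-1}$ and $\lambda$ in the Maurer--Cartan equation of $F$ are the equations \eqref{eq:str} with $H=0$. Proposition \ref{prop:Sym} now gives the claim.

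(2) Take the extended frame with $F(0,0)=\id$, and put $F_-(s)=F(s,0)$ and $F_+(t)=F(0,t)$. These come from the normalized pair with $X^0(s)=X(s,0)$ and $Y^0(t)=Y(0,t)$. The map $V_+=F_-^{-1}F$ satisfies
\begin{equation}\label{eq:Vode}
\partial_tV_+=\tfrac12(\lambda-1)V_+\Theta Y
\end{equation}
and equals $\id$ at $t=0$. It is therefore entire in $\lambda$ and lies in $\Lambda^+$. Similarly $V_-=F_+^{-1}F\in\Lambda^-$. Hence \eqref{eq:split} holds on $I\times J$, and Proposition \ref{prop:Sym} recovers $f$ up to a left translation.

(3) Let the segment lie in $\{s=s_0\}$ and end at $(s_0,t_0)$; the other case is symmetric. The function $x_1\circ f$ is monotone along it, because $|\partial_t(x_1\circ f)|=|Y|/\sqrt2>0$. If it stays bounded as $t\to t_0$, then $\int|Y|\,dt<\infty$. By \eqref{eq:Vode}, $V_+$ then converges in $\Lambda^+$. Consequently $V_-=F_+^{-1}F_-V_+$ converges in $\Lambda^-$. In the limit we obtain the splitting \eqref{eq:split} at $(s_0,t_0)$, so this point lies in $\Omega$, a contradiction.
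\end{proof}

\subsection{Properly immersed minimal surfaces}
Given smooth functions $\varphi,\psi:\R\to\R$, consider the potential pair on $\R\times\R$ defined by
\begin{equation}\label{eq:cauchy}
\begin{gathered}
X^0=e_1+\cos\varphi\,e_2+\sin\varphi\,e_3,\qquad Y^0=e_1+\cos\psi\,e_2+\sin\psi\,e_3,\\
\xi_-(s)=\tfrac12(\lambda^{-1}-1)X^0(s)-\tfrac12(\lambda-1)\Theta Y^0(-s),\qquad \xi_+(t)=-\xi_-(-t).
\end{gathered}
\end{equation}
Then $F_+(t)=F_-(-t)$. So $\Omega$ contains the line $\ell=\{s+t=0\}$, and on $\ell$ we have $V_\pm=\id$, $X=X^0$, $Y=Y^0$ and $x_1\circ f=0$. Let $\Omega_0$ be the component of $\Omega$ containing $\ell$.

\begin{Theorem}\label{thm:global}
\mbox{}
\begin{enumerate}
\item For all $\varphi$ and $\psi$, the map $(s,x_1\circ f):\Omega_0\to\R^2$ is a diffeomorphism. If $f|_\ell$ is proper, then so is $f|_{\Omega_0}$.
\item The universal covering of every connected, properly immersed timelike minimal surface is, up to a left translation, one of the surfaces $f|_{\Omega_0}$.
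\end{enumerate}
\end{Theorem}
\begin{proof}
(1) Put $T=x_1\circ f$. Let $J_s$ be the component of $\{t\mid(s,t)\in\Omega\}$ containing $-s$, and let $\Omega_1=\bigcup_s\{s\}\times J_s$. This set is open and connected. The derivatives $T_s$ and $T_t$ have no zeros and equal $1$ on $\ell$, so they are positive on $\Omega_1$.

We first show that the segment $\{t=\text{const}\}$ from a point $(s,t)\in\Omega_1$ to $\ell$ lies in $\Omega_1$. Assume $s+t>0$, the other case being symmetric. If the assertion fails, there is $s_*\in(-t,s)$ with $(s_*,t)\notin\Omega_1$ and $(s_*,s]\times\{t\}\subset\Omega_1$. Then $\sup J_{s_*}\le t$. By Theorem \ref{thm:W} (3), there is $t'\in J_{s_*}$ with $T(s_*,t')>T(s,t)$. On the other hand, for $s'$ slightly larger than $s_*$, monotonicity gives
\[
T(s',t')\le T(s',t)\le T(s,t).
\]
This contradicts the continuity of $T$.

By \eqref{eq:str} we have $|Y_s|\le\frac12|X||Y|$, and hence $|\partial_s\log T_t|\le T_s$. Integration along the above segments gives $T_t\ge e^{-|T|}$ on $\Omega_1$. So $T$ is unbounded at an infinite end of $J_s$, and by Theorem \ref{thm:W} (3) it is unbounded at a finite end. Therefore $(s,T):\Omega_1\to\R^2$ is a diffeomorphism. If a sequence in $\Omega_1$ converges in $\Omega$, then $(s,T)$ converges along it, so the limit lies in $\Omega_1$. Thus $\Omega_1=\Omega_0$.

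Finally, $f(s,t)$ is joined to $f(s,-s)$ by a curve of Riemannian length $\sqrt2\,|T(s,t)|$. If $f|_\ell$ is proper, then $(s,T)$ is bounded on the preimage of any compact set. Hence $f|_{\Omega_0}$ is proper.

(2) Let $f:\widetilde M\to\Nil$ be the universal covering of the surface, and put $T=x_1\circ f$. Let $W_1$ and $W_2$ be the two null vector fields with $dT(W_i)=1$. The fields $W_1$, $W_2$ and $W_1-W_2$ have bounded Riemannian length. Since the original immersion is proper, they are complete.

The flow of $W_2$ identifies $\widetilde M$ with $\Gamma\times\R$, where $\Gamma=\{T=0\}$. So $\Gamma$ is a line, and the flow of $W_1-W_2$ parametrizes it bijectively by $\R$. For $m\in\widetilde M$, let $s(m)$ and $-t(m)$ be the parameters of the points where the orbits of $W_2$ and $W_1$ through $m$ meet $\Gamma$. Then $(s,t)$ are local null coordinates, with $\partial_s=W_1$ and $\partial_t=W_2$ along $\Gamma$. The map $(s,T)$ is a bijection onto $\R^2$, and $t$ is strictly monotone along the orbits of $W_2$. Hence $(s,t)$ identifies $\widetilde M$ with a domain $D\subset\R^2$. It contains $\ell$ and, with each point, the two coordinate segments joining that point to $\ell$.

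Along $\ell$, the vectors $X$ and $Y$ have the form \eqref{eq:cauchy} for some $\varphi$ and $\psi$. The extended frame with $F(0,0)=\id$ satisfies $F(s,-s)=F_-(s)$ and $F(-t,t)=F_+(t)$. Integrating along the two segments as in the proof of Theorem \ref{thm:W} (2), we get $F_-^{-1}F\in\Lambda^+$ and $F_+^{-1}F\in\Lambda^-$. So $D\subset\Omega_0$, and after a left translation preserving $x_1$, the map $f$ is given by \eqref{eq:Sym}. Since $(s,T)$ maps both $D$ and $\Omega_0$ bijectively onto $\R^2$, we conclude that $D=\Omega_0$.
\end{proof}

\section{Examples}\label{sc:ex}
\subsection{Minimal surfaces with prescribed vertical points}
Let $E\subset\R$ be any closed set, and let $\varepsilon:\R\to[0,\pi/4]$ be a smooth function with zero set $E$. Take $\varphi=\pi/2-\varepsilon$ and $\psi=-\pi/2$ in \eqref{eq:cauchy}. Along $\ell$ we have
\[
X=e_1+\sin\varepsilon\,e_2+\cos\varepsilon\,e_3,\qquad Y=e_1-e_3 .
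\]
So $f$ is a timelike minimal immersion near $\ell$, and $(s,-s)$ is vertical exactly when $s\in E$. Thus the vertical points on a curve can form a Cantor set, or a proper closed subset with non-empty interior.

\subsection{The quartic $\mathcal Q$}\label{sbsc:quartic}
In \eqref{eq:model} we have $\omega_1\wedge\omega_2=R\,dR\wedge dh$ and $\delta=-2Rh\ne0$. So $\Phi$ is an immersion, timelike for real $h$ and spacelike for imaginary $h$. The functions
\[
s=\tfrac14R(1-h)^2,\qquad t=\tfrac14R(1+h)^2
\]
satisfy $2\,ds=(1-h)\omega_1$ and $2\,dt=(1+h)\omega_2$. Hence they are null coordinates where $h\neq\pm1$. In these coordinates
\[
p=3s+t,\qquad q=s+3t ,
\]
so the normal Gauss map is harmonic on a dense set, and therefore everywhere. Since $b=2/(1+h)$, the first equation of \eqref{eq:str2} gives $H\delta^2=h$. Thus
\[
H=\frac1{4R^2h}\neq0 .
\]

\appendix
\section{The overdetermined system}\label{sc:app}
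\begin{Lemma}\label{lem:app}
Let $D_1,D_2$ be complex vector fields on a surface. Let $\sigma,K,x,y$ be smooth complex functions satisfying \eqref{eq:K} and \eqref{eq:S}, with $K\neq0,1$ and $\sigma\neq-1$ everywhere. Then $\sigma=0$ and $x=y=3$.
\end{Lemma}
\begin{proof}
Put $\xi=x-3-2\sigma$ and $\eta=y-3-2\sigma$, so that
\begin{equation}\label{eq:comm}
[D_1,D_2]=(1+\tfrac12\xi)D_1+(1+\tfrac12\eta)D_2 .
\end{equation}

\textit{Step 1.} We have $D_1\log(K-1)=K$ and $D_2\log(K-1)=-1$. Applying \eqref{eq:comm} to $\log(K-1)$ gives $K-1=K(1+\frac12\xi)-(1+\frac12\eta)$, that is,
\[
\eta=K\xi .
\]
Introduce the polynomials in $(\sigma,\xi,\eta)$
\begin{align*}
P&=\sigma\big(16+22\sigma+8\sigma^2+(4+2\sigma)\xi+(5+4\sigma)\eta+\xi\eta\big),\\
Q&=\sigma\big(16+22\sigma+8\sigma^2+(5+4\sigma)\xi+(4+2\sigma)\eta+\xi\eta\big),
\end{align*}
and abbreviate $e=\eta-\xi=(K-1)\xi$, $r=2+2\sigma$ and $\kappa=\sigma(1+2\sigma)$. Then $P=Q+\kappa e$. By \eqref{eq:S}, $D_1\xi=-P$ and $D_2\eta=Q$. Together with $\eta=K\xi$ and \eqref{eq:K}, this determines all first derivatives:
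\begin{equation}\label{eq:all}
\begin{aligned}
D_1\sigma&=\sigma(1+\sigma)(r+\eta),& D_1\xi&=-P,& D_1\eta&=K(e-P),\\
D_2\sigma&=-\sigma(1+\sigma)(r+\xi),& KD_2\xi&=Q+e,& D_2\eta&=Q .
\end{aligned}
\end{equation}

\textit{Step 2.} From \eqref{eq:all} we get $KD_1D_2\xi=D_1Q+e-(K-1)(P+Q)$. Applying \eqref{eq:comm} to $\xi$ and multiplying by $K$ therefore gives
\begin{equation}\label{eq:C}
D_1Q+KD_2P+P-KQ+\tfrac12\eta(P-Q-e)=0 .
\end{equation}
We expand $D_1Q+KD_2P$ by the chain rule, using
\[
P_\sigma=Q_\sigma+(1+4\sigma)e,\qquad P_\xi=Q_\xi-\kappa,\qquad P_\eta=Q_\eta+\kappa .
\]
The terms with derivatives in $\sigma$ add up to
\[
-(K-1)\,\sigma(1+\sigma)\big[rQ_\sigma+(1+4\sigma)(r+\xi)\eta\big].
\]
The terms with derivatives in $\xi$ and $\eta$ add up to
\begin{multline*}
-PQ_\xi+K(e-P)Q_\eta+(Q+e)P_\xi+KQP_\eta\\
=(K-1)\big[(1-\kappa)(\xi Q_\xi+\eta Q_\eta)+\kappa Q-\kappa\xi\big].
\end{multline*}
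The remaining terms of \eqref{eq:C} equal $(K-1)\big[\kappa\xi-Q+\frac12(\kappa-1)\xi\eta\big]$. Since $\kappa-1=(1+\sigma)(2\sigma-1)$, division by $(K-1)(1+\sigma)$ gives
\[
(2\sigma-1)\big[Q-\xi Q_\xi-\eta Q_\eta+\tfrac12\xi\eta\big]=\sigma\big[rQ_\sigma+(1+4\sigma)(r+\xi)\eta\big].
\]
The brackets on the left and on the right are, respectively,
\begin{gather*}
\sigma(16+22\sigma+8\sigma^2)+(\tfrac12-\sigma)\xi\eta,\\
r(16+44\sigma+24\sigma^2)+r(5+8\sigma)(\xi+\eta)+(3+6\sigma)\xi\eta .
\end{gather*}
Consequently $\Pi=0$, where
\begin{multline*}
\Pi=(1+2\sigma+16\sigma^2)\,\xi\eta+4\sigma(1+\sigma)(5+8\sigma)(\xi+\eta)\\
+4\sigma(24+55\sigma+50\sigma^2+16\sigma^3).
\end{multline*}

\textit{Step 3.} Suppose that $\sigma\neq0$ on an open set. There
\[
D_1\sigma\,D_2K-D_2\sigma\,D_1K=2\sigma(1+\sigma)^2(K-1)^2\neq0 .
\]
If a polynomial in $(\sigma,K)$ vanishes on this set, then applying $D_1$ and $D_2$ shows that both of its partial derivatives vanish there. By induction on the degree, it is the zero polynomial.

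Along with $\Pi$, the expression
\[
\Pi_1=D_1\Pi=\sigma(1+\sigma)(r+\eta)\Pi_\sigma-P\,\Pi_\xi+K(e-P)\Pi_\eta
\]
vanishes. Substitute $\eta=K\xi$, and regard $\Pi$ and $\Pi_1$ as polynomials in $\xi$ over $\C[\sigma,K]$. Their resultant vanishes on the open set, so it is the zero polynomial.

Now evaluate the coefficients at $(\sigma,K)=(-1,-1)$. Then $\eta=-\xi$, $e=-2\xi$ and $P=\xi^2-\xi-2$, and hence
\[
\Pi=-15\xi^2-12,\qquad \Pi_1=15\xi(2P-e)=30\xi(\xi^2-2).
\]
The leading coefficient of $\Pi$ is non-zero at this point, and the two polynomials have no common root. So the resultant does not vanish at $(-1,-1)$, a contradiction.

Thus $\sigma=0$ everywhere. Then $0=\Pi=K\xi^2$, and so $\xi=\eta=0$.
\end{proof}

\end{document}
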